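\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title{Zariski Calabi-Yau manifolds in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kummer type Calabi-Yau manifolds studied in \cite{B} provide Zariski varieties of all dimensions $n\geq 2$ in characteristic $p\not\equiv 1\pmod{12}$. Replacing elliptic curves by abelian covers of the line of arbitrary degree, we construct Zariski Calabi-Yau manifolds in every odd characteristic $p$ and every dimension $n\geq 6\log_2\log_2 p$. We also prove that the mirror of the Fermat Calabi-Yau hypersurface of degree $d\geq 4$ is Zariski in characteristic $p\nmid d$ if and only if $p\not\equiv 1\pmod d$.
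\end{abstract}

\maketitle

\section{Introduction}

S.~Cynk and K.~Hulek \cite{CH} obtained Calabi-Yau manifolds of all dimensions by resolving the quotients $E^n/G_{d,n}$. Here $E$ is an elliptic curve with an automorphism of order $d=2,3,4$, and $G_{d,n}\subset(\ZZ/d\ZZ)^n$ consists of the vectors with sum zero. D.~Burek \cite{B} added the case $d=6$. He also showed that in characteristic $p\not\equiv1\pmod{12}$ the construction gives, for each $n\geq2$, a Zariski variety, that is, a variety with a purely inseparable parametrisation of degree $p$.

Burek's argument extends that of T.~Katsura and M.~Sch\"utt \cite{KS}, and it needs an automorphism of $E$ which does not commute with the Frobenius morphism. This is the origin of the modulus $12$. For $p\equiv1\pmod{12}$ the examples known to us have dimension $2$ or $p-1$. Katsura and Sch\"utt found Zariski $K3$ surfaces for $p\not\equiv1,49\pmod{60}$ and for $p\equiv3,5\pmod 7$. The Fermat hypersurface of degree $p+1$ in $\PP^p$ is Zariski by a construction going back to T.~Shioda (\cite{S74}, see \cite{Ch}).

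Our main result has no congruence condition.

\begin{Thm}\label{main}
Let $k$ be an algebraically closed field of odd characteristic $p$. For every integer
$$n\geq 6\log_2\log_2p$$
there exists an $n$-dimensional Calabi-Yau manifold over $k$ which is a Zariski variety.
\end{Thm}

Characteristic $2$ is covered by \cite[Section 5]{B}. Hence in every positive characteristic Zariski Calabi-Yau manifolds exist in all but finitely many dimensions. For the simplest of our varieties we determine exactly the characteristics in which they are Zariski.

\begin{Thm}\label{fermat}
Let $d\geq4$ and let $p\nmid d$ be a prime. In characteristic $p$ the variety
$$x_1+\ldots+x_d=0,\qquad x_1\cdots x_d=1$$
is birational to a Calabi-Yau manifold $X_d$ of dimension $d-2$. If $p\not\equiv1\pmod d$, then $X_d$ is a Zariski variety. If $p\equiv 1\pmod d$, then $X_d$ is not uniruled.
\end{Thm}

The manifold $X_d$ is the mirror of the Fermat hypersurface of degree $d$ in $\PP^{d-1}$. It is birational to the quotient of a product of $d-2$ curves by $G_{d,d-2}$. In contrast with the unirationality results of \cite{SK} for Fermat varieties, no power of $p$ has to be congruent to $-1$ modulo $d$.

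We do not settle whether Zariski Calabi-Yau manifolds exist for \emph{all} pairs $(n,p)$ with $n\geq2$, and our varieties cannot supply them (Remark \ref{limit}). We do obtain all $n\geq3$ for $p\not\equiv1\pmod{60}$ and all $n\geq5$ for $p\not\equiv1\pmod{840}$. Unirational examples exist for all pairs (Proposition \ref{unirat}).

The smooth models are toric hypersurfaces as in V.~Batyrev's construction \cite{Bat}. The triangulations they require are built from chimneys, semidirect products and pyramids. These tools come from \cite{DHZ} and \cite{HPPS}, and related simplices are triangulated in \cite{BBKSZ}, \cite{CJP} and \cite{Si}. Our rationality criterion develops the idea, used in \cite{KS} and \cite{B}, of applying the Frobenius morphism to one factor of a product.

\section{Kummer type Calabi-Yau manifolds attached to lattices}

We work over an algebraically closed field $k$. A \emph{Calabi-Yau manifold} is a smooth connected projective variety $X$ with $\omega_X\simeq\OO_X$ and $H^i(X,\OO_X)=0$ for $0<i<\dim X$.

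A triangulation of a lattice polytope is \emph{unimodular} if the vertices of each maximal simplex form an affine basis of the lattice. It is \emph{regular} if its maximal simplices are the maximal domains of linearity of a convex function. We call a lattice polytope \emph{good} if it has a regular unimodular triangulation.

Let $m_1,\ldots,m_r$ be positive integers with $\sum 1/m_i=1$. Denote the standard basis of $\ZZ^r$ by $e_1,\ldots,e_r$ and put
$$\one:=(1,\ldots,1),\qquad h(\nu):=\sum_{i=1}^r\frac{\nu_i}{m_i},\qquad P:=\{\nu\in\RR_{\geq0}^r\colon h(\nu)=1\}.$$

\begin{Def}
A subgroup $\Lambda\subset\ZZ^r$ is an \emph{admissible lattice of type} $(m_1,\ldots,m_r)$ if
\begin{itemize}
\item[(A1)] $\Lambda$ contains $\one$ and all $m_ie_i$, and $h(\Lambda)\subset\ZZ$,
\item[(A2)] the simplex $P$ is good with respect to the affine lattice $\Lambda\cap h^{-1}(1)$.
\end{itemize}
Its \emph{level} is $N:=\lcm(m_1,\ldots,m_r)$.
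\end{Def}

Given such a lattice, let
$$M:=\{\mu\in\QQ^r\colon \mu\cdot\Lambda\subset\ZZ,\ \mu\cdot\one=0\},\qquad M_0:=\{\mu\in\ZZ^r\colon\mu\cdot\one=0\}.$$
Then $NM\subset M_0\subset M$, and $M$ contains the vectors $\mu_i:=e_i-(1/m_1,\ldots,1/m_r)$. On the torus $T:=\operatorname{Spec}k[M]$ consider the functions
$$x_i:=\chi^{\mu_i},\qquad F:=x_1+\ldots+x_r.$$
For $\mu\in M$ we have
\begin{equation}\label{power}
(\chi^\mu)^N=\prod_{i=1}^r x_i^{N\mu\cdot e_i}.
\end{equation}
If $N$ is invertible in $k$, then $T\to\operatorname{Spec}k[M_0]$ is finite and \'etale. Thus $\{F=0\}$ is a finite \'etale cover of the part of the hyperplane $B:=\{x_1+\ldots+x_r=0\}\subset\PP^{r-1}$ on which no coordinate vanishes.

\begin{Thm}\label{CY}
Let $\Lambda$ be an admissible lattice of rank $r=n+2\geq3$ whose level $N$ is invertible in $k$. Then $\{F=0\}\subset T$ is a dense open subset of an $n$-dimensional Calabi-Yau manifold $X_\Lambda$, which has a purely non-symplectic automorphism of order $N$.
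\end{Thm}

\begin{proof}
Since $\Lambda=\ZZ\one\oplus(\Lambda\cap\ker h)$, the lattice $\Lambda\cap\ker h$ is dual to $M$. For $\nu\in P$ we have $\mu_i\cdot(\nu-\one)=\nu_i-1$. So the facets of $P-\one$ lie at lattice distance $1$ from the origin. Fix a regular unimodular triangulation of $P$. The cones over the boundary simplices of $P-\one$ form a smooth complete fan, which is a projective subdivision of the face fan. Let $Z\supset T$ be the resulting smooth projective toric variety, and let $D\sim-K_Z$ be its boundary.

As a section of $\OO_Z(D)$, the monomial $x_i$ vanishes to order $\nu_i$ along the divisor given by a vertex $\nu$ of the triangulation of $\partial P$. Let $X=X_\Lambda$ be the zero scheme of $F\in H^0(Z,\OO_Z(D))$.

For a cone $\sigma$ of the fan, let $I$ be the set of indices $i$ such that $\nu_i=0$ for all vertices $\nu$ defining $\sigma$. This set is nonempty. If $j\in I$, then the intersection of $X$ with the orbit of $\sigma$ has the equation
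$$1+\sum_{i\in I\setminus\{j\}}\chi^{e_i-e_j}=0.$$
It is empty when $I=\{j\}$. Otherwise the exponents are linearly independent in $M_0\otimes k=M\otimes k$, and hence in $(M\cap\sigma^\perp)\otimes k$. So the differential of the equation vanishes nowhere on the orbit. Therefore $X$ is smooth and transversal to all orbits, and $X\cap T$ is dense in $X$.

By adjunction $\omega_X\simeq\OO_X$. We have $H^i(Z,\OO_Z)=0$ for $i>0$, and so $H^i(Z,\omega_Z)=0$ for $i\leq n$. The sequence
\begin{equation}\label{seq}
0\longrightarrow\OO_Z(-D)\stackrel{F}{\longrightarrow}\OO_Z\longrightarrow\OO_X\longrightarrow0
\end{equation}
now shows that $X$ is connected and that $H^i(X,\OO_X)=0$ for $0<i<n$.

Finally, the group $M/M_0$ is killed by $N$, and all the $\mu_i$ have the same class in it, of order $N$. Hence some element of order $N$ of $\operatorname{Hom}(M/M_0,k^*)\subset T$ multiplies $F$ by a primitive $N$-th root of unity $\zeta$. The volume form of $X$ is the residue of $\Omega/F$, where $\Omega$ is an invariant volume form of $T$, so it is multiplied by $\zeta^{-1}$.
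\end{proof}

\begin{Rem}\label{kummer}
The functions $t_j:=x_{j+1}/(x_1+\ldots+x_{j+1})$, $1\leq j\leq n$, are birational coordinates on $B$. Up to sign, each ratio $x_i/x_1$ is a monomial in the $t_j$ and $1-t_j$. By \eqref{power}, the manifold $X_\Lambda$ is therefore birational to the quotient of a product of $n$ Fermat curves of degree $N$ by a finite abelian group. In this sense it is of Kummer type.
\end{Rem}

\begin{Pro}\label{ordinary}
If $\operatorname{char}k=p\equiv1\pmod N$, then $X_\Lambda$ is not uniruled.
\end{Pro}

\begin{proof}
By \cite{PZ}, a smooth projective $n$-fold $X$ with trivial canonical bundle is not uniruled if Frobenius acts bijectively on $H^n(X,\OO_X)$. In our case \eqref{seq} identifies this space with $H^{n+1}(Z,\OO_Z(-D))$, which is one-dimensional of $T$-weight zero. Frobenius is induced there by $f\mapsto F^{p-1}f^p$. A monomial $\chi^\mu$ of $F^{p-1}$ takes weight zero to weight $\mu$, so only the constant term contributes. This term equals
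$$(p-1)!\Big/\prod_{i=1}^r\Big(\frac{p-1}{m_i}\Big)!\,,$$
which is nonzero in $k$. The endomorphism $f\mapsto f^p$ of $\OO_Z(-D)$ is injective on cohomology, because it is split by the $p^{-1}$-linear map which sends $\chi^{p\mu}$ to $\chi^\mu$ and the other characters to zero.
\end{proof}

\section{Calabi-Yau manifolds with an action of a group of arbitrary order}

We need admissible lattices of small rank whose type contains a prescribed number. We use the chimney lemma (\cite{DHZ}, \cite[Section 2]{HPPS}): \emph{if $Q$ is a good polytope and $f\leq g$ are integral affine functions on $Q$, then $\{(x,y)\in Q\times\RR\colon f(x)\leq y\leq g(x)\}$ is good.}

Applying it repeatedly to the partial sums of the $y_j$, we see that
\begin{equation}\label{chim}
Q[\phi,c]:=\{(x,y)\in Q\times\RR_{\geq0}^c\colon y_1+\ldots+y_c=\phi(x)\}\quad\text{is good}
\end{equation}
whenever $Q$ is good, $c\geq1$, and $\phi\geq0$ is an integral affine function on $Q$. Taking a point for $Q$ and $\phi=c=d$, we find that
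$$\Lambda_d:=\{\nu\in\ZZ^d\colon d\mid\nu_1+\ldots+\nu_d\}$$
is admissible of type $(d,\ldots,d)$. Its torus is $\{x_1\cdots x_d=1\}$, and we put $X_d:=X_{\Lambda_d}$. In the coordinates of Remark \ref{kummer},
$$(-1/x_d)^d=-\prod_{j=1}^{d-2}t_j(1-t_j)^j.$$
So $X_d$ is birational to $(C_1\times\ldots\times C_{d-2})/G_{d,d-2}$, where $C_j$ is the curve $v^d=t(1-t)^j$.

The next two lemmas modify the last entry of a type. After a permutation of coordinates they apply to any entry.

\begin{Lem}\label{subst}
Let $\Lambda$ and $\Lambda'$ be admissible of types $(m_1,\ldots,m_r)$ and $(m_1',\ldots,m_{r'}')$, with linear forms $h$ and $h'$. Then
$$\Lambda\circ\Lambda':=\{(\nu,\nu')\in\ZZ^{r-1}\times\Lambda'\colon(\nu,h'(\nu'))\in\Lambda\}$$
is admissible of type $(m_1,\ldots,m_{r-1},m_rm_1',\ldots,m_rm_{r'}')$.
\end{Lem}

\begin{proof}
The linear form of the new type is $h(\nu,h'(\nu'))$, and (A1) follows. Let $P$ and $P'$ be the simplices of $\Lambda$ and $\Lambda'$. The new simplex can be written as
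$$R=\{(x,y)\in P\times\RR_{\geq0}^{r'}\colon h'(y)=x_r\},$$
with lattice given by $x\in\Lambda$, $y\in\Lambda'$.

Choose regular unimodular triangulations of $P$ and $P'$, with vertex sets $V,V'$ and convex functions $\psi,\psi'$. Extend $\psi'$ homogeneously to $\RR^{r'}_{\geq0}$. The function $\Psi(x,y):=\psi(x)+\psi'(y)$ is convex on $R$. Its maximal domains of linearity are the cells
$$R_{\sigma\tau}:=\{(x,y)\in R\colon x\in\sigma,\ y\in\RR_{\geq0}\tau\},$$
where $\sigma$ and $\tau$ are maximal simplices of the two triangulations.

Let $\Delta\subset\RR^V$ be the standard simplex, and put $\phi(a):=\sum_{v\in V}a_vv_r$. By \eqref{chim} the polytope $\widetilde R:=\Delta[\phi,|V'|]\subset\RR^V\times\RR^{V'}$ has a regular unimodular triangulation, with a convex function $\widetilde\psi$. For $(x,y)\in R_{\sigma\tau}$ write $x=\sum a_vv$ and $y=\sum b_ww$, where $v$ and $w$ run over the vertices of $\sigma$ and $\tau$. This defines a continuous injection $\iota\colon R\to\widetilde R$, $(x,y)\mapsto(a,b)$.

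The vertices of $\sigma$ and $\tau$ are bases of $\Lambda$ and $\Lambda'$. So $\iota$ maps each cell isomorphically, as a lattice polytope, onto a face of $\widetilde R$. We obtain unimodular triangulations of the cells which agree on their intersections. For small $\varepsilon>0$ the function $\Psi+\varepsilon\,\widetilde\psi\circ\iota$ is strictly convex across every wall of the resulting triangulation of $R$. Indeed, $\widetilde\psi$ gives this for the walls inside a cell, and $\Psi$ for the walls between two cells.
\end{proof}

\begin{Lem}\label{odd}
Suppose that there is an admissible lattice $\Lambda$ of type $(m_1,\ldots,m_{r-1},s)$, and let $t=2s+1$. Then there is one of type $(m_1,\ldots,m_{r-1},st,t,t)$.
\end{Lem}

\begin{proof}
Note that $\frac1s=\frac1{st}+\frac2t$. Take the image of $\Lambda\times\ZZ^2$ under the injective map
$$(\nu,y_1,y_2)\longmapsto\big(\nu_1,\ldots,\nu_{r-1},\ t\nu_r-s(y_1+y_2),\ y_1,\ y_2\big).$$
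The linear form of the new type pulls back to $h(\nu)$. The vectors required in (A1) are the images of $(\one,1,1)$, of $(m_ie_i,0,0)$ for $i<r$, and of $(se_r,0,0)$, $(se_r,t,0)$, $(se_r,0,t)$.

The new simplex is isomorphic to $Q[y,2]$, where
$$Q:=\{(x,y)\in P\times\RR\colon0\leq y\leq tx_r/s\}.$$
By \eqref{chim} it is enough to show that $Q$ is good. It is the simplex spanned by $P\times\{0\}$ and $q:=(se_r,t)$. The hyperplane $y=2x_r$ cuts it into the chimney $\{0\leq y\leq2x_r\}$ over $P$ and the pyramid with apex $q$ over the upper facet of this chimney. The chimney is good. Extend its triangulation by joining $q$ to the simplices of the upper facet. The new simplices are unimodular, since $y-2x_r=1$ at $q$. Giving $q$ a sufficiently large height extends the convex function, so the triangulation is regular.
\end{proof}

Define $\rho(1):=1$, $\rho(2s):=\rho(s)+1$ and $\rho(2s+1):=\rho(s)+2$ for $s\geq 1$. Since $2(s+1)^2\leq(2s+1)^2$, induction gives
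\begin{equation}\label{rho}
\rho(s)\leq2\log_2(s+1)-1.
\end{equation}

\begin{Pro}\label{binary}
For every $s\geq2$ there is an admissible lattice of rank $\rho(s)$ whose type contains $s$ at least twice and whose level has no prime factor greater than $s$.
\end{Pro}

\begin{proof}
Start with the lattice $\ZZ$ of type $(1)$ and read the binary expansion of $s$ from the left. To pass from an entry $a$ to $2a$, apply Lemma \ref{subst} with $\Lambda'=\Lambda_2$. To pass from $a$ to $2a+1$, apply Lemma \ref{odd}. The entry $a$ is replaced by $(2a,2a)$ or by $(a(2a+1),2a+1,2a+1)$, so the rank grows by $1$ or $2$.
\end{proof}

Replacing $\Lambda$ by $\Lambda\circ\Lambda_2$ raises the rank by one and replaces the level $N$ by $N$ or $2N$. Hence Theorem \ref{CY} gives the following.

\begin{Cor}
For all $d\geq2$ and $n\geq\max\{1,\,2\log_2(d+1)-3\}$ there is a complex Calabi-Yau manifold of dimension $n$ with a purely non-symplectic automorphism of order $d$.
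\end{Cor}

\section{Zariski Calabi-Yau manifolds}

From now on $\operatorname{char}k=p>0$. A variety $X$ is Zariski exactly when $k(X)$ has a purely inseparable extension of degree $p$ which is purely transcendental over $k$.

\subsection{A rationality criterion}

\begin{Def}
An admissible lattice $\Lambda\subset\ZZ^r$ satisfies \emph{condition} $(Z_p)$ if its level is prime to $p$ and the following holds. There are pairwise disjoint nonempty sets $I_1,\ldots,I_4\subset\{1,\ldots,r\}$, with indicator vectors $b_1,\ldots,b_4$, and two different vectors $b',b''\in\{b_3,\,b_4,\,-b_3-b_4\}$ such that
$$pb_1+b'\in\Lambda\qquad\text{and}\qquad pb_2+b''\in\Lambda.$$
\end{Def}

\begin{Pro}\label{criterion}
If $\Lambda$ satisfies $(Z_p)$, then $X_\Lambda$ is a Zariski variety.
\end{Pro}

\begin{proof}
Write $X=X_\Lambda$ and $n=r-2$. The field $k(X)$ is finite and separable over $k(B)$. In particular, no nonempty proper subsum of $x_1+\ldots+x_r$ vanishes identically on $X$. Let $I_0$ be the complement of $I_1\cup\ldots\cup I_4$, with indicator vector $b_0$. Put
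$$y_j:=\sum_{i\in I_j}x_i,\qquad t:=\frac{y_1}{y_1+y_2},\qquad t':=\frac{y_3}{y_3+y_4},\qquad z:=\frac{y_3+y_4}{y_1+y_2}.$$
Let $M':=\{\mu\in M\colon\mu\cdot b_j=0\text{ for all }j\}$, and let $K\subset k(X)$ be the field generated over $k$ by $z$ and the $\chi^\mu$ with $\mu\in M'$. If $I_0\neq\emptyset$, then $M'$ has rank $n-3$. If $I_0=\emptyset$, then $M'$ has rank $n-2$ and $z=-1$. In both cases $K$ is generated by $n-2$ elements.

For $i\in I_j$ we have $x_i/y_j\in K^*$. For $j=0,1,2,3,4$ the ratio $y_j/(y_1+y_2)$ equals
$$-1-z,\qquad t,\qquad1-t,\qquad zt',\qquad z(1-t'),$$
respectively. Thus $k(B)\subset K(t,t')\subset k(X)$. Comparing transcendence degrees, we see that $t,t'$ are algebraically independent over $K$. Moreover $k(X)$ is finite and separable over $K(t,t')$. By \eqref{power}, for $\mu\in M$ we have
$$(\chi^\mu)^N\in K^*\cdot t^{N\mu\cdot b_1}(1-t)^{N\mu\cdot b_2}(t')^{N\mu\cdot b_3}(1-t')^{N\mu\cdot b_4}.$$
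The orders of this function at $t'=0,1,\infty$ are the products of $N\mu$ with $b_3$, $b_4$ and $-b_3-b_4$. So for a suitable M\"obius transform $u$ of $t'$ which permutes $0,1,\infty$ we get
\begin{equation}\label{radical}
(\chi^\mu)^N\in K^*\cdot t^{N\mu\cdot b_1}(1-t)^{N\mu\cdot b_2}u^{N\mu\cdot b'}(1-u)^{N\mu\cdot b''}\qquad\text{for all }\mu\in M.
\end{equation}

By separability $t$ is not a $p$-th power in $k(X)$. Hence $L:=k(X)(\theta)$, where $\theta^p=t$, is purely inseparable of degree $p$ over $k(X)$. We shall show that $L$ is generated over $K$ by two elements. Put
$$\xi:=\frac u\theta,\qquad\eta:=\frac{1-u}{1-\theta}.$$
Since $\theta=(1-\eta)/(\xi-\eta)$, we have $K(\theta,u)=K(\xi,\eta)$. For $\mu\in M$ define
$$g_\mu:=\chi^\mu\,\theta^{-\mu\cdot(pb_1+b')}(1-\theta)^{-\mu\cdot(pb_2+b'')}\in L^*.$$
The exponents are integers by $(Z_p)$, and $\mu\mapsto g_\mu$ is a homomorphism. The field $L$ is generated over $K$ by $\xi$, $\eta$ and the $g_\mu$. As $1-t=(1-\theta)^p$, formula \eqref{radical} becomes
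\begin{equation}\label{monomial}
g_\mu^N\in K^*\cdot\xi^{N\mu\cdot b'}\eta^{N\mu\cdot b''}.
\end{equation}
So the subgroup $\Gamma\subset L^*/K^*$ generated by $\xi$, $\eta$ and the $g_\mu$ is finitely generated of rank $2$.

We claim that $\Gamma$ is torsion free. Suppose that $\gamma=g_\mu\xi^a\eta^c$, with $a,c\in\ZZ$, has finite order in $\Gamma$. By \eqref{monomial} we have $\mu\cdot b'=-a$ and $\mu\cdot b''=-c$. Hence $\mu\cdot b_3$ and $\mu\cdot b_4$ are integers. By $(Z_p)$ so are $p\mu\cdot b_1$ and $p\mu\cdot b_2$. Since $N\mu\in\ZZ^r$ and $p\nmid N$, the numbers $\mu\cdot b_1$ and $\mu\cdot b_2$ are integers too. Finally $\mu\cdot b_0\in\ZZ$, because $\mu\cdot\one=0$.

Thus some vector of $M_0$ has the same products with all the $b_j$ as $\mu$, that is, $\mu\in M'+M_0$. It follows that $\chi^\mu\in K(t,t')$ and $\gamma\in K(\xi,\eta)$. But $\gamma$ is algebraic over $K$, so $\gamma\in K^*$. This proves the claim.

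If $\gamma_1,\gamma_2\in L^*$ represent a basis of $\Gamma\simeq\ZZ^2$, then $L=K(\gamma_1,\gamma_2)$. So $L$ has transcendence degree $n$ over $k$ and is generated by $n$ elements.
\end{proof}

\begin{Cor}\label{raise}
If $p$ is odd and an admissible lattice of rank $r$ satisfies $(Z_p)$, then Zariski Calabi-Yau manifolds over $k$ exist in every dimension $n\geq r-2$.
\end{Cor}

\begin{proof}
The level of $\Lambda\circ\Lambda_2$ divides $2N$. For $\nu\in\Lambda$ the vector $(\nu_1,\ldots,\nu_{r-1},\nu_r,\nu_r)$ lies in $\Lambda\circ\Lambda_2$. So this lattice again satisfies $(Z_p)$: add the index $r+1$ to the set $I_j$ containing $r$, if there is one. Now iterate, and apply Theorem \ref{CY} and Proposition \ref{criterion}.
\end{proof}

\subsection{$\ZZ/d\ZZ$ action}

\begin{proof}[Proof of Theorem \ref{fermat}]
By Theorem \ref{CY} and Propositions \ref{ordinary} and \ref{criterion}, it remains to check that $\Lambda_d$ satisfies $(Z_p)$ when $p\not\equiv1\pmod d$.

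If $p\equiv-1\pmod d$, take four one-element sets, $b'=b_3$ and $b''=b_4$.

Otherwise choose $a$ with $pa\equiv1\pmod d$ and $2\leq a\leq d-2$. As $a$ is prime to $d$, we can write $d=qa+c$ with $q\geq1$ and $0<c<a$. We have $a+q+1\leq d$. This is clear for $q=1$, and for $q\geq2$ it follows from $a+q\leq aq<d$. So there are disjoint subsets of $\{1,\ldots,d\}$ with
$$|I_1|=c,\qquad|I_2|=a-c,\qquad|I_3|=q,\qquad|I_4|=1.$$
Take $b'=b_3$ and $b''=-b_3-b_4$. The sums of the coordinates of $pb_1+b'$ and $pb_2+b''$ are $pc+q$ and $p(a-c)-q-1$. Both are divisible by $d$, since $pa\equiv 1$ and $pc\equiv-q\pmod d$.
\end{proof}

\subsection{Arbitrary odd characteristic}

The dimension of $X_d$ is linear in $d$. The lattices of Proposition \ref{binary} reduce it to a multiple of $\log d$.

\begin{Pro}\label{two}
Let $\ell,s$ be integers with $2\leq\ell,s<p$ such that
$$s\mid p-1\qquad\text{and}\qquad\ell\ \Big|\ 1+\frac{p-1}{s}.$$
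Then Zariski Calabi-Yau manifolds over $k$ exist in every dimension
$$n\geq\rho(\ell)+2\rho(s)-4.$$
\end{Pro}

\begin{proof}
By Proposition \ref{binary} there are admissible lattices $\Lambda$ and $\Lambda'$ of ranks $\rho(\ell)$ and $\rho(s)$, of types $(\ldots,\ell,\ell)$ and $(s,\ldots)$, and of levels prime to $p$. Applying Lemma \ref{subst} to both entries $\ell$ gives the admissible lattice
$$\widehat\Lambda:=\{(\nu,\nu',\nu'')\in\ZZ^{\rho(\ell)-2}\times\Lambda'\times\Lambda'\colon(\nu,h'(\nu'),h'(\nu''))\in\Lambda\}.$$
Its rank is $\rho(\ell)+2\rho(s)-2$, and its level is prime to $p$.

The vector $w:=(p,1,\ldots,1)=\one+(p-1)e_1$ lies in $\Lambda'$, because $s\mid p-1$. The number $h'(w)=1+(p-1)/s$ is divisible by $\ell$. By (A1) for $\Lambda$, the vectors $(0,w,0)$ and $(0,0,w)$ therefore lie in $\widehat\Lambda$.

Let $I_1$ consist of the first index of the first copy of $\Lambda'$, and let $I_3$ consist of the other indices of this copy. The set $I_3$ is nonempty, as $\rho(s)\geq2$. Define $I_2$ and $I_4$ in the same way from the second copy. Then $(0,w,0)=pb_1+b_3$ and $(0,0,w)=pb_2+b_4$. So $\widehat\Lambda$ satisfies $(Z_p)$, and Corollary \ref{raise} applies.
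\end{proof}

\begin{Thm}\label{least}
Let $p\geq5$, and let $d$ be the least positive integer not dividing $p-1$. Then Zariski Calabi-Yau manifolds over $k$ exist in every dimension $n\geq6\log_2(d+1)-7$.
\end{Thm}

\begin{proof}
By minimality $d$ is a power of a prime $\ell$. Moreover $3\leq d\leq p-2$, because $p-2\nmid p-1$. Choose $s$ with $s\equiv1-p\pmod d$ and $0<s<d$. Then $s\neq1$, since $d\nmid p$, and $s\mid p-1$, since $s<d$. The prime power $d$ divides
$$s+p-1=s\Big(1+\frac{p-1}s\Big)$$
but does not divide $s$. Hence $\ell$ divides the second factor, and Proposition \ref{two} applies. By \eqref{rho},
$$\rho(\ell)+2\rho(s)-4\leq6\log_2(d+1)-7.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=3$ and $p=5$ use Proposition \ref{two} with $(\ell,s)=(2,2)$ and $(3,2)$. This gives all $n\geq2$ and all $n\geq3$ respectively, while $6\log_2\log_2p>3$.

Let $p\geq7$ and let $d$ be as in Theorem \ref{least}. We use the classical estimate $\lcm(1,\ldots,m)\geq2^{m-1}$ (cf.\ \cite{N}). To see it, note that for $0\leq j<m$ the number
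$$\int_0^1x^j(1-x)^{m-1-j}\,dx=\frac{1}{m\binom{m-1}{j}}$$
is an integral combination of $1,\frac12,\ldots,\frac1m$, and that $m\binom{m-1}j\geq2^{m-1}$ for some $j$.

Since $\lcm(1,\ldots,d-1)$ divides $p-1$, we get $d+1\leq3+\log_2p$. For $p\geq7$ the right-hand side is less than $2^{7/6}\log_2p$. Hence $6\log_2(d+1)-7<6\log_2\log_2p$.
\end{proof}

\subsection{Small dimensions}

\begin{Cor}\label{small}
A Zariski Calabi-Yau manifold of dimension $n\geq2$ exists in characteristic $p$ in each of the following cases:
\begin{enumerate}
\item $n\geq3$ and $p\not\equiv1\pmod{60}$,
\item $n\geq4$ and $p\not\equiv1\pmod{120}$,
\item $n\geq5$ and $p\not\equiv1\pmod{840}$,
\item $p\not\equiv1\pmod d$ for some positive integer $d\leq2^{(n+7)/6}-1$.
\end{enumerate}
\end{Cor}

\begin{proof}
By \cite[Section 5]{B} we may assume that $p\equiv1\pmod{12}$. If $p\not\equiv1\pmod d$ for $d=5$ or $d=7$, then $\Lambda_d$ satisfies $(Z_p)$, and Corollary \ref{raise} gives all $n\geq d-2$. If $p\equiv5\pmod8$, then Proposition \ref{two} with $(\ell,s)=(2,4)$ gives all $n\geq4$. This proves (1)--(3), and (4) follows from Theorem \ref{least}.
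\end{proof}

\begin{Rem}\label{limit}
By (4), the primes left open in dimension $n$ lie in one congruence class, whose density decreases doubly exponentially with $n$. They cannot all be reached with the manifolds $X_\Lambda$. Indeed, for fixed $n$ the equation $1/m_1+\ldots+1/m_{n+2}=1$ has finitely many solutions, so only finitely many levels occur. Infinitely many primes are congruent to $1$ modulo all of them. In these characteristics no $X_\Lambda$ of dimension $n$ is uniruled, by Proposition \ref{ordinary}.
\end{Rem}

If the degree of the parametrisation is not prescribed, no restriction on the dimension is needed. This follows directly from Shioda's argument for Kummer surfaces \cite{S77}, and we record it for completeness.

\begin{Pro}\label{unirat}
Unirational Calabi-Yau manifolds exist in every positive characteristic and every dimension $n\geq2$.
\end{Pro}

\begin{proof}
By \cite[Section 5]{B} we may assume that $p$ is odd. Let $E$ be a supersingular elliptic curve. The variety $E^n/G_{2,n}$ is a double cover of $(\PP^1)^n$, branched along a simple normal crossing divisor in $|-2K|$. Blow up the intersections of pairs of its components, one after another. The strict transform stays in $|-2K|$ and finally becomes smooth. The resulting double cover $X\to Y$ is a Calabi-Yau manifold, because the direct image of $\OO_X$ is $\OO_Y\oplus\omega_Y$ and $H^i(Y,\OO_Y)=0$ for $i>0$.

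The curve $C\colon y^2=x^p-x$ is covered by the curve $y^{p+1}=x^p-x$. The latter is isomorphic to the Fermat curve of degree $p+1$, whose Jacobian is isogenous to a power of $E$ (see \cite{SK}). Embedding $C$ in its Jacobian by means of the point at infinity, we get a nonconstant map $C\to E$ commuting with the involutions. So $X$ is dominated by $C^n/G_{2,n}$, which is birational to
$$x_1^p-x_1=a\,(x_2^p-x_2),\qquad\text{where } a=v^2\prod_{i=3}^n(x_i^p-x_i).$$
Let $K':=k(v^{1/p},x_3^{1/p},\ldots,x_n^{1/p})$ and $w:=x_1-a^{1/p}x_2$. Then $w^p=x_1-ax_2$. Since $a\neq a^{1/p}$, both $x_1$ and $x_2$ lie in $K'(w)$, which is purely transcendental over $k$.
\end{proof}

\end{document}
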